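\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}

\begin{document}

\title[A short proof of the Hamilton-Jacobi theorem]
{Hamilton-Jacobi equation on skew-symmetric algebroids.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hamilton-Jacobi equation, skew-symmetric algebroids, 1-cocycle,
linear almost Poisson structures, invariant submanifolds.}

\subjclass[2020]{70H20, 70G45, 53D17.}

\begin{abstract}
We give a short proof of the Hamilton-Jacobi theorem of Balseiro, Marrero,
Mart\'{\i}n de Diego and Padr\'on for skew-symmetric algebroids with a
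$1$-cocycle. Along the graph of a section, the hamiltonian agrees to first
order with a fiberwise affine function. After this replacement, the theorem
follows from the expansion of a single bracket. The section is arbitrary, and
no coordinates are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A useful way to find motions of a mechanical system is to look for invariant
submanifolds of the phase space which are graphs over the configuration space.
On such a graph the momenta are functions of the positions, and only the
equations for the positions remain to be integrated. For a hamiltonian
$H:T^*Q\to\R$, the graph of a closed $1$-form $\alpha$ is invariant exactly when
$d(H\circ\alpha)=0$ (see \cite{AM}). If $\alpha$ is not closed, the condition
becomes
\[
i_Xd\alpha+d(H\circ\alpha)=0,
\]
where $X$ is the fiber derivative of $H$ along $\alpha$. This is the Lamb
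equation studied by Kozlov \cite{Ko1}, and it solves the generalized
Hamilton-Jacobi problem of Cari\~nena et al.\ \cite{CGMMMR}.

Nonholonomic constraints, external forces and explicit dependence on time call
for a wider setting. For closed sections, Hamilton-Jacobi theorems were
obtained on Lie affgebroids in \cite{MS} and on skew-symmetric algebroids in
\cite{LMM}. Balseiro, Marrero, Mart\'{\i}n de Diego and Padr\'on then proved a
theorem which contains both and allows arbitrary sections
\cite[Theorem 3.1]{BMMP}. In it, the phase space $V^*$ is a quotient
$\mu:E^*\to V^*$ of the dual of a skew-symmetric algebroid, and the hamiltonian
is a section $h$ of $\mu$. The graph of $\alpha\in\Gamma(V^*)$ is invariant if
and only if
\[
\mu\circ\big(i_{\zeta_h^\alpha}d^E(h\circ\alpha)\big)=0
\]
(see Sections \ref{sec:prelim} and \ref{sec:HJ} for the notation).

Later work has dealt with kinetic minus potential lagrangians on skew-symmetric
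algebroids \cite{BLMMM}, with nonholonomic systems on a manifold
\cite{Ko2,LLLM}, with lagrangian sections of almost Poisson manifolds
\cite{LMV}, and with dynamical systems on general fibrations \cite{CGMMMR2,GP}.
The only proof we know in print of the full theorem is the original one. It
introduces a map from the $1$-forms on $E^*$ to the sections of $E$, and it
establishes an identity for an arbitrary pair of $1$-forms which involves their
pullbacks by the retraction of $E^*$ onto the graph of $h\circ\alpha$. The
identity is checked on differentials of linear and of basic functions, extended
by linearity, and finally specialized to the hamiltonian.

Our aim is to prove the theorem without this construction. The hamiltonian
section is encoded by a function $F_h$ on $E^*$ which vanishes on the graph of
$h\circ\alpha$. A bracket only sees first derivatives, so along this graph we
may replace $F_h$ by its first-order Taylor polynomial in the momenta. That
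polynomial is fiberwise affine, and so are the equations of the graph. The
bracket of two such functions can be read off from the definition, and the
result is $d^E(h\circ\alpha)$.

The ingredients have precedents. The reading of the Hamilton-Jacobi problem as
a tangency condition is standard \cite{CGMMMR,CGMMMR2,GP}. The bracket which we
expand is the algebroid version of the classical formula
$\{p_i-\alpha_i,p_j-\alpha_j\}=\partial_i\alpha_j-\partial_j\alpha_i$. It
underlies the known fact that the graph of a Lie algebroid cocycle is
coisotropic (used, for instance, in \cite{Mac}). The annihilator of the tangent
space to the graph is the main tool in the lagrangian case \cite{LMV}. Both the
vanishing of $F_h$ on the graph and our final formula \eqref{defect} appear in
the proof in \cite{BMMP}, and our bracket computation corresponds to the case
of the identity of \cite{BMMP} in which the pullback terms are zero. What we
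add is the observation that, once $F_h$ has been linearized, this immediate
case is the only one needed. No result of \cite{BMMP} is used.

The paper has four further sections. Section \ref{sec:prelim} collects the
definitions. Section \ref{sec:HJ} contains the theorem, its proof and some
consequences. Two examples are given in Section \ref{sec:ex}, and Section
\ref{sec:concl} closes the paper.

\section{Skew-symmetric algebroids and Hamiltonian systems}\label{sec:prelim}

All objects are smooth. The definitions are those of \cite{BMMP}.

\subsection{Skew-symmetric algebroids}

A {\it skew-symmetric algebroid} is a vector bundle $E\to Q$ together with a
vector bundle map $\rho:E\to TQ$ over the identity and a skew-symmetric
$\R$-bilinear bracket on $\Gamma(E)$ such that
$\lcf\sigma,f\gamma\rcf=f\lcf\sigma,\gamma\rcf+\rho(\sigma)(f)\gamma$ for
$\sigma,\gamma\in\Gamma(E)$ and $f\in C^\infty(Q)$. The Jacobi identity is not
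required. The {\it almost differential} acts on functions by
$(d^Ef)(\sigma)=\rho(\sigma)(f)$, and on sections $\beta\in\Gamma(E^*)$ by
\begin{equation}\label{d}
d^E\beta(\sigma,\gamma)=\rho(\sigma)(\beta(\gamma))-\rho(\gamma)(\beta(\sigma))
-\beta(\lcf\sigma,\gamma\rcf).
\end{equation}
We call $\beta$ a {\it $1$-cocycle} if $d^E\beta=0$.

Let $\tau:E^*\to Q$ be the projection, and let $\widehat\sigma$ be the fiberwise
linear function on $E^*$ defined by $\sigma\in\Gamma(E)$. The {\it linear almost
Poisson structure} of $E^*$ is the unique bivector $\Pi$ whose bracket
$\{F,G\}=\Pi(dF,dG)$ satisfies
\begin{equation}\label{bracket}
\{\widehat\sigma,\widehat\gamma\}=-\widehat{\lcf\sigma,\gamma\rcf},\qquad
\{f\circ\tau,\widehat\sigma\}=\rho(\sigma)(f)\circ\tau,\qquad
\{f\circ\tau,g\circ\tau\}=0,
\end{equation}
for $\sigma,\gamma\in\Gamma(E)$ and $f,g\in C^\infty(Q)$ (see \cite{GU,LMM}).

\subsection{Hamiltonian systems}

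Fix a nowhere vanishing $1$-cocycle $\phi\in\Gamma(E^*)$. Its kernel $V$ is a
vector subbundle of $E$, and restriction of covectors gives a map
$\mu:E^*\to V^*$ whose fibers are the lines $p+\R\phi(q)$, $p\in E_q^*$. A
{\it Hamiltonian system} $(E,\lcf\cdot,\cdot\rcf,\rho,\phi,h)$ consists of these
data and a section $h:V^*\to E^*$ of $\mu$. The function
$F_h\in C^\infty(E^*)$ is defined by
\begin{equation}\label{F}
p-h(\mu(p))=F_h(p)\,\phi(q),\qquad p\in E^*_q .
\end{equation}
In particular, $F_h\circ h=0$ and $F_h(p+s\phi(q))=F_h(p)+s$. The dynamics is
given by the {\it hamiltonian vector field} $R_h$ on $V^*$,
\begin{equation}\label{R}
R_h(G)=\{G\circ\mu,F_h\}\circ h,\qquad G\in C^\infty(V^*).
\end{equation}
This is a derivation in $G$, because $\mu\circ h=\mathrm{id}$.

\begin{remark}
In \cite{BMMP}, the hamiltonian vector field is specified by the relation
$R_h(G)\circ\mu=\{G\circ\mu,F_h\}$. Composing this relation with $h$ gives
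\eqref{R}, so the two vector fields are the same.
\end{remark}

\section{Hamilton-Jacobi equation}\label{sec:HJ}

\subsection{The Hamilton-Jacobi theorem}

A section $\alpha\in\Gamma(V^*)$ determines the vector field
\begin{equation}\label{Ralpha}
R_h^\alpha=T\tau_{V^*}\circ R_h\circ\alpha
\end{equation}
on $Q$, where $\tau_{V^*}:V^*\to Q$ is the projection. It also determines a
section $\zeta_h^\alpha\in\Gamma(E)$, the fiber derivative of $F_h$ along
$h\circ\alpha$:
\begin{equation}\label{zeta}
\langle\eta,\zeta_h^\alpha(q)\rangle
=\frac{d}{dt}\Big|_{t=0}F_h\big(h(\alpha(q))+t\eta\big),\qquad\eta\in E_q^*.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{BMMP}}]\label{main}
For a Hamiltonian system $(E,\lcf\cdot,\cdot\rcf,\rho,\phi,h)$ and any section
$\alpha\in\Gamma(V^*)$, these two conditions are equivalent:
\begin{enumerate}
\item[$(i)$] For every integral curve $c:I\to Q$ of $R_h^\alpha$, the curve
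$\alpha\circ c$ is an integral curve of $R_h$.
\item[$(ii)$] The {\bf Hamilton-Jacobi equation}
$\mu\circ\big(i_{\zeta_h^\alpha}d^E(h\circ\alpha)\big)=0$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\beta=h\circ\alpha$ and $\zeta=\zeta_h^\alpha$. For $\sigma\in\Gamma(E)$,
consider the fiberwise affine function
\[
\ell_\sigma=\widehat\sigma-\beta(\sigma)\circ\tau .
\]
The functions $F_h$ and $\ell_\zeta$ vanish on $\beta(Q)$ and, by \eqref{zeta},
they have the same fiber derivative there. The directions tangent to $\beta(Q)$
and to the fiber span $T_{\beta(q)}E^*$, so
\begin{equation}\label{key}
dF_h=d\ell_\zeta\quad\text{at every point of }\beta(Q).
\end{equation}

For $\sigma\in\Gamma(V)$, define
$g_\sigma(\nu)=\langle\nu-\alpha(q),\sigma(q)\rangle$, $\nu\in V_q^*$, so that
$g_\sigma\circ\mu=\ell_\sigma$. Using \eqref{R}, \eqref{key}, \eqref{bracket}
and \eqref{d}, in this order, we get
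\begin{equation}\label{chain}
\begin{aligned}
R_h(g_\sigma)\circ\alpha
&=\{\ell_\sigma,F_h\}\circ\beta=\{\ell_\sigma,\ell_\zeta\}\circ\beta\\
&=-\beta(\lcf\sigma,\zeta\rcf)+\rho(\sigma)(\beta(\zeta))
-\rho(\zeta)(\beta(\sigma))=d^E\beta(\sigma,\zeta).
\end{aligned}
\end{equation}

An integral curve of $R_h^\alpha$ passes through each point of $Q$. Hence, by
the chain rule, $(i)$ says that $\Delta=R_h\circ\alpha-T\alpha\circ R_h^\alpha$
is zero. By \eqref{Ralpha}, $\Delta(q)$ is tangent to the fiber $V_q^*$, and we
regard it as an element of $V_q^*$. Since $g_\sigma$ has fiber derivative
$\sigma$ and $g_\sigma\circ\alpha=0$, we have
$\langle\Delta,\sigma\rangle=dg_\sigma(\Delta)=R_h(g_\sigma)\circ\alpha$. Thus
\eqref{chain} reads
\begin{equation}\label{defect}
\Delta=-\mu\circ(i_\zeta d^E\beta),
\end{equation}
and $(i)$ is equivalent to $(ii)$.
\end{proof}

\begin{remark}\label{hyp}
The condition $d^E\phi=0$ was not used. With $R_h$ defined by \eqref{R}, Theorem
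\ref{main} therefore holds for every nowhere vanishing $\phi\in\Gamma(E^*)$.
Moreover, the linearity of $\Pi$ enters only in the second line of
\eqref{chain}. For an arbitrary bivector on $E^*$, the same proof shows that
$(i)$ holds if and only if $\{\ell_\sigma,\ell_\zeta\}\circ\beta=0$ for all
$\sigma\in\Gamma(V)$.
\end{remark}

\subsection{Local expression and consequences}

Nothing in the rest of the paper is needed for the proof above.

Take coordinates $(q^i)$ on $Q$ and a local basis $\{e_0,e_a\}$ of $\Gamma(E)$
with $\phi(e_0)=1$ and $\phi(e_a)=0$. Since $\phi$ is a $1$-cocycle, we may write
\[
\lcf e_0,e_a\rcf=\C_{0a}^ce_c,\quad\lcf e_b,e_a\rcf=\C_{ba}^ce_c,\quad
\rho(e_0)=\rho_0^i\frac{\partial}{\partial q^i},\quad
\rho(e_a)=\rho_a^i\frac{\partial}{\partial q^i}.
\]
In the induced coordinates $(q^i,p_0,p_a)$ on $E^*$, let
$h(q^i,p_a)=(q^i,-H(q^i,p_a),p_a)$, and put
$v^a=(\partial H/\partial p_a)\circ\alpha$. Then $\zeta=e_0+v^ae_a$, and the two
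functions in \eqref{key} are
\[
F_h=p_0+H(q,p),\qquad
\ell_\zeta=p_0+H(q,\alpha(q))+v^a(q)\big(p_a-\alpha_a(q)\big).
\]
So $\ell_\zeta$ is the Taylor polynomial mentioned in the Introduction.
Evaluating $(ii)$ on $e_a$ gives the local equation of \cite{BMMP},
\[
(\rho_0^i+\rho_b^iv^b)\frac{\partial\alpha_a}{\partial q^i}
+\rho_a^i\Big(\frac{\partial H}{\partial q^i}\circ\alpha\Big)
-(\C_{0a}^c+\C_{ba}^cv^b)\,\alpha_c=0 .
\]
One could also verify the theorem by comparing this equation with the local
Hamilton equations. That route requires the local forms of $\Pi$, $R_h$, $\zeta$
and $d^E\beta$, and a cancellation between the terms
$v^b\rho_a^i\,\partial\alpha_b/\partial q^i$ coming from $d^E\beta(e_0,e_a)$ and
from $v^b\,d^E\beta(e_b,e_a)$. Equation \eqref{key} replaces these computations.

Next we recover the version of the theorem for sections of $E^*$.

\begin{corollary}[{\cite[Corollary 3.2]{BMMP}}]
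Let $\theta\in\Gamma(E^*)$ and $\alpha=\mu\circ\theta$. Then condition $(i)$ of
Theorem \ref{main} holds if and only if
\[
\mu\circ\big(i_{\zeta_h^\alpha}d^E\theta+d^E(F_h\circ\theta)\big)=0.
\]
For a $1$-cocycle $\theta$, this means that $\rho(\sigma)(F_h\circ\theta)=0$ for
all $\sigma\in\Gamma(V)$.
\end{corollary}

\begin{proof}
Put $f=F_h\circ\theta$ and $\zeta=\zeta_h^\alpha$. By \eqref{F},
$h\circ\alpha=\theta-f\phi$, and by \eqref{zeta}, $\phi(\zeta)=1$. For
$\sigma\in\Gamma(V)$, formula \eqref{d} and $d^E\phi=0$ give
$\phi(\lcf\zeta,\sigma\rcf)=0$, and then
$d^E(f\phi)(\zeta,\sigma)=-\rho(\sigma)(f)$. Therefore
$d^E(h\circ\alpha)(\zeta,\sigma)=d^E\theta(\zeta,\sigma)+\rho(\sigma)(f)$, and
Theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{sec:ex}

We show how two known equations arise. Nonholonomic systems with linear or
affine constraints are also covered by Theorem \ref{main}, and we refer to
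\cite{BMMP} for them.

\subsection{Time-dependent systems}

Let $Q=\R\times P$, $E=TQ$ with the Lie bracket, and $\phi=dt$. Then
$V^*=\R\times T^*P$, the section $h$ amounts to a function $H(t,q,p)$, and
$\alpha$ is a time-dependent $1$-form on $P$. We have
\[
h\circ\alpha=\alpha-(H\circ\alpha)\,dt,\qquad
\zeta_h^\alpha=\frac{\partial}{\partial t}+v,\qquad
v=\Big(\frac{\partial H}{\partial p_i}\circ\alpha\Big)\frac{\partial}{\partial q^i}.
\]
If $d_P$ is the differential on $P$, condition $(ii)$ is the Lamb equation
\cite{Ko1},
\[
\frac{\partial\alpha}{\partial t}+i_vd_P\alpha+d_P(H\circ\alpha)=0.
\]
For $\alpha=d_PW$, it says that $\partial W/\partial t+H(t,d_PW)$ is locally a
function of $t$ alone.

\subsection{Systems with linear external forces}

Let $(\bar E,\lcf\cdot,\cdot\rcf,\bar\rho)$ be a skew-symmetric algebroid and
$K:\bar E\to\bar E$ a vector bundle map over the identity. As in \cite{BMMP},
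give $E=\R\times\bar E$ the anchor $\rho(f,\sigma)=\bar\rho(\sigma)$ and the
bracket
\[
\lcf(f,\sigma),(g,\gamma)\rcf=\big(\bar\rho(\sigma)(g)-\bar\rho(\gamma)(f),\
\lcf\sigma,\gamma\rcf+gK\sigma-fK\gamma\big).
\]
Then $\phi=(1,0)$ is a $1$-cocycle and $V=\bar E$. A function $H$ on $\bar E^*$
defines the section $h(\nu)=(-H(\nu),\nu)$, and $R_h$ describes the motion with
hamiltonian $H$ under the force $-K^*\nu$. Here
$h\circ\alpha=(-H\circ\alpha,\alpha)$ and $\zeta_h^\alpha=(1,v)$, where $v$ is
the fiber derivative of $H$ along $\alpha$. By \eqref{d}, condition $(ii)$
becomes
\[
i_vd^{\bar E}\alpha+d^{\bar E}(H\circ\alpha)+K^*\alpha=0.
\]

\section{Conclusions and future work}\label{sec:concl}

The Hamilton-Jacobi theorem on a skew-symmetric algebroid with a $1$-cocycle
rests on two elementary facts. Along the graph of $h\circ\alpha$, the
hamiltonian has the same differential as one of the affine functions which
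define the graph. On the graph, the brackets of these functions are the values
of $d^E(h\circ\alpha)$.

The authors of \cite{BMMP} asked for a theory with nonlinear constraints and
forces, and nonlinear forces on a cotangent bundle were later treated in
\cite{LMV}. By Remark \ref{hyp}, the present argument gives an invariance
criterion for any bivector on $E^*$. It would be worth studying which systems
with nonlinear constraints can be described in this way, and when the resulting
equation can be solved by separation of variables.

\end{document}
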